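\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\im}{\mathrm i}
\newcommand{\de}{\,\mathrm d}
\newcommand{\WF}{\mathsf{WF}}
\newcommand{\Fock}{\mathfrak F}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Lc}{\mathcal L}
\newcommand{\KK}{\mathbf K}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\md}{\mathrm{mid}}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
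\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Light-like singularities in $\phi^4_2$]{The Wightman functions of $\phi^4_2$ are singular only along light rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{81T08, 81T05, 35A21}
\keywords{Wave-front set, microlocal spectrum condition, constructive quantum field theory, number operator}

\begin{document}

\begin{abstract}
We prove that the vacuum correlation functions of the $\phi^4$ model on two-dimensional Minkowski space satisfy the microlocal spectrum condition in its strongest form, in which covectors are transported along light rays only. This holds at every coupling and for all Wick powers. In particular the Wightman functions are smooth at timelike separation. Since the weakly coupled model has a non-trivial scattering matrix, this disproves, in two dimensions, the conjecture of Brunetti, Fredenhagen and K\"ohler that the light-like condition singles out free fields. We establish positivity of energy for Hilbert-space-valued correlation functions with respect to every future-directed conformal Killing field. The analytic input is a bound on all moments of the particle number under the interacting time evolution, which requires no assumption on the energy.
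\end{abstract}

\maketitle

\section{Introduction and statement of main results}

The two-point function of a free field in a Hadamard state is singular only at points joined by a light ray \cite{Rad}. Brunetti, Fredenhagen and K\"ohler \cite{BFK} extended this description to all $n$-point functions of general fields. Their microlocal spectrum condition asks that each point of the wave-front set be obtained by transporting causal covectors along the edges of a graph immersed in spacetime. It comes in three versions, according to whether the edges are arbitrary, causal or light-like curves.

The weakest version holds in every Wightman theory \cite[Theorem 4.6]{BFK}, but it allows singularities at timelike separation. The two stronger versions hold for free fields and their Wick powers. In the discussion following their Theorem 4.6, the authors of \cite{BFK} put forward the conjecture that the stronger versions are characteristic of free field models. The purpose of this paper is to show that the Glimm--Jaffe model $\phi^4_2$ is a counterexample.

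Let $u=t-x$ and $v=t+x$ be null coordinates on $\R^2$. By a \emph{vacuum limit} we mean an infinite-volume limit of the ground states of the spatially cut-off Hamiltonians (Definition \ref{def:vac}). Such limits exist at every coupling.

\begin{theorem*}[A]
Let $P$ be a real polynomial of degree four with positive leading coefficient, and let $\Wc_n$ be an $n$-point function of Wick powers in a vacuum limit of the $P(\phi)_2$ model. Let $(z_1,k_1;\dots;z_n,k_n)\in\WF(\Wc_n)$ and write $k_j=\sigma_j\de u+\tau_j\de v$. Then for all $c\in\R$ and $1\le i\le n$,
\begin{equation}\label{eq:main}
\sum_{j\ge i,\ u(z_j)=c}\sigma_j\ge0,\qquad \sum_{j\ge i,\ v(z_j)=c}\tau_j\ge0,
\end{equation}
with equality for $i=1$. Consequently the microlocal spectrum condition holds with light-like immersions, and $\Wc_n$ is smooth wherever no two of the points lie on a common light ray.
\end{theorem*}

The first ingredient of the proof comes from the treatment of Hadamard states at a timelike boundary by Contini and Strohmaier \cite{CS}. They impose positivity of energy on a Hilbert-space-valued distribution and recover scalar statements from the Cauchy--Schwarz inequality. In their ultrastatic estimate, negative frequencies are excluded because the energy is bounded below, uniformly in the remaining covector components, and no ray has to be followed. We apply this idea to the vectors $\phi(z_1)\cdots\phi(z_n)\Omega$, and we replace the single Hamiltonian by the local energies associated with all vector fields
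\begin{equation}\label{eq:X}
X=\rho_-(u)^2\,\partial_u+\rho_+(v)^2\,\partial_v,\qquad \rho_\pm\in C_c^\infty(\R;\R).
\end{equation}
The result is $\sum_jk_j(X)\ge0$ on the wave-front set. Concentrating $X$ on one light ray gives \eqref{eq:main}.

The fields $X$ are not symmetries of the model. Each commutator with the corresponding energy inserts the interaction into a time-ordered product, and we have to show that these insertions cost no derivatives of the test functions. Bounds in terms of the Hamiltonian do not show this, since the interaction is as large as the Hamiltonian on states of large field amplitude. Bounds in terms of the number operator $N$ do. The second ingredient is therefore the following result.

\begin{theorem*}[B]
Let $H$ be the Hamiltonian of the same model on a circle. For all $T>0$ and $k\in\mathbb N$ there is $C$ such that
\[
\|(N+1)^ke^{-\im tH}\psi\|\le C\|(N+1)^{800k+1}\psi\|,\qquad |t|\le T .
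\]
\end{theorem*}

The exponent is not optimised. The third ingredient is a local comparison of the line with a circle, which makes Theorem (B) available in the vacuum with constants independent of the volume.

The degree of $P$ is used in an essential way in Theorem (B), and we do not know whether that theorem holds in higher degree. The dimension is essential too, and the conjecture of \cite{BFK} remains open in dimensions three and four.

\subsection*{Comparison with existing literature}
Sanders \cite{San} proved that the light-like condition extends from the two-point function to all $n$-point functions for generalised free fields. Conformal fields in two dimensions are singular only on light rays for kinematic reasons. We know of no earlier massive model with non-trivial scattering for which the causal or the light-like condition has been proved. Even timelike smoothness of the two-point function of $\phi^4_2$ appears to be new. It does not follow from the Wightman axioms; see the end of Section \ref{sec:wf}. The classical counterpart of Theorem (A) is the absence of anomalous singularities for semilinear wave equations in one space dimension, for which see Rauch and Reed \cite{RR}.

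The model is due to Glimm and Jaffe \cite{GJ1,GJ2,GJ3,GJ4}, and its time-ordered functions were constructed in \cite{EEF}. The higher order estimates of Rosen \cite{Ros} bound moments of $N$ by moments of $H$. They do not give Theorem (B), which has to be applied to vectors of infinite energy. Our proof of that theorem adapts two ideas from dispersive equations: the splitting into high and low frequencies of \cite{Bou,CKSTT}, and the normal form of \cite{Sha}.

Section \ref{sec:local} uses Rosen's pull-through method, in the spirit of the local number estimates of \cite{GJ3}, and the representation of the energy as a sum of squares from \cite{FE}. Wave-front sets of Hilbert-space-valued distributions go back to \cite{SVW}.

\subsection*{Conventions}
\begin{itemize}
\item The metric is $\de t^2-\de x^2$. Thus $\sigma\de u+\tau\de v$ is causal and future-directed if $\sigma,\tau\ge0$.
\item Wave-front sets are defined with the factor $e^{-\im k\cdot z}$, and the vacuum vector stands on the right. The last non-zero covector is then future-directed. In \cite{BFK} the overall sign is the opposite one.
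\item The scalar product $(\cdot,\cdot)$ is linear in the second variable. A commutator of forms $[A,B]$ means $(A^*\chi,B\psi)-(B^*\chi,A\psi)$.
\item We write $\langle q\rangle=(1+q^2)^{1/2}$, and $a\lesssim b$ if $a\le Cb$. Constants do not depend on the cutoffs $M$ and $\ell$ unless this is indicated.
\end{itemize}

Section \ref{sec:model} recalls the model. Theorem (B) is proved in Section \ref{sec:circle} and transferred to the line in Section \ref{sec:local}. Section \ref{sec:ward} contains the Ward identity for the fields \eqref{eq:X}, and Section \ref{sec:wf} the proof of Theorem (A). An appendix collects the computations with Wick polynomials.

\section{The model}\label{sec:model}

Fix $m>0$ and put $\omega_q=(q^2+m^2)^{1/2}$. On the bosonic Fock space $\Fock$ over $L^2(\R)$, with vacuum $\Omega_0$, let
\[
\phi(x)=\int\frac{a_qe^{\im qx}+a_q^*e^{-\im qx}}{(4\pi\omega_q)^{1/2}}\de q,\qquad H_0=\mathrm d\Gamma(\omega),\qquad \pi=\im[H_0,\phi].
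\]
On a circle $\T$ we use the same notation, with sums in place of integrals and Fock space $\Fock_\T$. We work with the Fr\'echet spaces
\[
\Nc=\bigcap_k\operatorname{dom}N^k,\qquad \Nc_1=\{\psi\in\Nc\cap\operatorname{dom}H_0: H_0\psi\in\Nc\}.
\]

For a polynomial $h=\sum_jh_j(x)\xi^j$ with compactly supported $L^2$ coefficients, set
\[
V[h]=\sum_j\int h_j(x)\wick{\phi(x)^j}\de x .
\]
By Lemma \ref{lem:wick} this operator is continuous on $\Nc$. In the Schr\"odinger representation all $V[h]$ are multiplication operators, so they commute, and they are self-adjoint for real $h$. A \emph{test polynomial} is a polynomial in $\xi$ with coefficients in $C_c^\infty(\R^2)$.

Let $P$ be as in Theorem (A). We use the following known facts; see also \cite{Sim}.
\begin{enumerate}
\item[(F1)] The operators $H_0+V[1_{[-\ell,\ell]}P]$ on the line and $H_0+V[P]$ on a circle are bounded below and essentially self-adjoint on the intersection of the domains of their two terms. The first has a unique ground state $\Omega=\Omega_\ell$ \cite{GJ1,GJ2}.
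\end{enumerate}
On the line let $H=H_\ell\ge0$ be this operator minus its ground state energy. Put $\|\psi\|_k=\|(H+1)^k\psi\|$ and $\Dc=\bigcap_k\operatorname{dom}H^k$.
\begin{enumerate}
\item[(F2)] $\|N^k\psi\|\le C_{k,\ell}\|\psi\|_k$ \cite{Ros,DG}. Hence $\Dc\subset\Nc_1$ continuously, for each $\ell$.
\item[(F3)] For every $R$ there is $C$ such that $\pm\wick{\phi^j}(h)\le C(H+1)$ whenever $j\le3$, $\ell\ge R+1$, and $h$ is real, supported in $[-R,R]$ and bounded by $1$ \cite{GJ4,GRS}.
\end{enumerate}

\begin{lemma}[cf.\ \cite{GJ4}]\label{lem:bounds}
Let $h\in C_c^\infty((-R,R))$ and $\ell\ge R+1$. If $B$ is $\pi(h)$, $\phi(h')$, or $\wick{\phi^j}(h)$ with $j\le3$, then $\|B\psi\|_{-1/2}\le C_R\|h\|_\infty\|\psi\|_{1/2}$.
\end{lemma}
\begin{proof}
We may take $h$ real with $|h|\le1$, and it suffices to bound $\pm B$ by $C(H+1)$. The last case is (F3). The first follows from $0\le e^{\im\phi(h)}He^{-\im\phi(h)}=H-\pi(h)+\frac12\|h\|_{L^2}^2$.

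For the second, fix $\chi\in C_c^\infty((-R,R))$ of integral one, and let $F$ be the compactly supported primitive of $h-\chi\int h$. Conjugating $H$ by $e^{\im\pi(F)}$ gives
\[
0\le H+\phi(m^2F-F'')+\tfrac12\textstyle\int(F'^2+m^2F^2)+V[P(\xi+F)-P(\xi)].
\]
By (F3) this implies $\phi(h')\le C(H+1)$. Both arguments also apply to $-h$.
\end{proof}

For a test polynomial $h$ we put
\[
A_t[h]=e^{\im tH}V[h(t,\cdot)]e^{-\im tH},\qquad A(h)=\int A_t[h]\de t .
\]
We will see in Corollary \ref{cor:products} that $A(h)$ preserves $\Dc$, and that the distributions
\begin{equation}\label{eq:W}
f_1\otimes\dots\otimes f_n\mapsto\big(\Omega_\ell,A(f_1\xi^{d_1})\cdots A(f_n\xi^{d_n})\Omega_\ell\big)
\end{equation}
are bounded on compact sets as $\ell\to\infty$. They therefore have convergent subsequences.

\begin{definition}\label{def:vac}
A \emph{vacuum limit} is a limit $(\Wc_n)$ of the distributions \eqref{eq:W} along a sequence $\ell\to\infty$.
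\end{definition}

For $P=\lambda\xi^4$ with $\lambda/m^2>0$ small, the correlation functions of $\phi$ converge. They define a Wightman theory with a mass gap and an isolated one-particle shell \cite{GJS}, whose scattering matrix is not the identity \cite{OS,EEF}. We call this the \emph{weakly coupled model}.

\section{Propagation of the particle number}\label{sec:circle}

In this section $H=H_0+V[P]$ acts on $\Fock_\T$. After rescaling, which changes $m$ and $P$, we have $\T=\R/2\pi\Z$. Let $M$ be a large integer and put
\[
\delta=\tfrac1{20},\qquad\eps=\tfrac1{400},\qquad r=M^{1-\delta},\qquad E=M^{1+\eps}.
\]
We call a mode $q\in\Z$ \emph{soft} if $|q|\le r$, \emph{middle} if $r<|q|\le M$, and \emph{high} if $|q|>M$. The soft and middle modes together are \emph{low}. The middle and high modes together are \emph{hard}. The subscripts $\mathrm s$, $\md$, $\hi$, $\lo$, $\mathrm h$ denote the corresponding parts of $\phi$, $\pi$, $N$ and $H_0$.

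\subsection*{The low-frequency Hamiltonian}
Let $V_\lo=\int\wick{P(\phi_\lo)}\de x$ and write
\[
Y=H_{0,\lo}+V_\lo+M,\qquad H_\rf=Y+H_{0,\hi},\qquad H+M=H_\rf+W .
\]
On the low factor of $\Fock_\T$, the operator $Y$ is an anharmonic oscillator with finitely many degrees of freedom. Its smooth vectors are the Schwartz functions, so $e^{-\im tH_\rf}$ is a strongly continuous group on $\Nc$. This group commutes with $Y$ and $N_\hi$.

\begin{lemma}\label{lem:Y}
For large $M$ we have $H_{0,\lo}+\int\phi_\lo^4+M\lesssim Y$, and $\|N_\lo^j\psi\|\le C_j\|Y^j\psi\|$ for $\psi\in\Nc$.
\end{lemma}
\begin{proof}
The Wick constant of $\phi_\lo$ is $O(\log M)$. Thus $V_\lo\ge c\int\phi_\lo^4-C\log^2M$ with $c>0$, which gives the first claim.

Let $n=N_\lo+1$ and $k=j-\frac12$. The operator $V_\lo$ changes $n$ by at most four, and $\|V_\lo\psi\|\lesssim\|n^2\psi\|$ by Lemma \ref{lem:wick}. Hence $\pm[n^k,[n^k,Y]]\lesssim n^{2k}$, and
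\[
\|n^j\psi\|^2\lesssim(n^k\psi,Yn^k\psi)\le\operatorname{Re}(n^{2k}\psi,Y\psi)+C\|n^k\psi\|^2\lesssim\|n^j\psi\|\big(\|n^{j-1}Y\psi\|+\|n^{j-1}\psi\|\big).
\]
The second claim follows by induction on $j$.
\end{proof}

\subsection*{Admissible families}
We consider families of vectors in $\Nc$ and of operators which depend on $M$ and possibly on further parameters. All bounds are uniform in these parameters. We write $\psi\prec M^c$ if $\|\psi\|\le C_\eta M^{c+\eta}$ for every $\eta>0$.

\begin{definition}
A family $\psi$ is \emph{admissible} if there are constants $a$ and $C$ such that $\psi$ lies in the spectral subspace $N_\hi\le M^\eps+C$ and $\|Y^j\psi\|\le C_jM^aE^j$ for all $j$.

A \emph{polynomial operator} is a Wick polynomial of bounded degree whose kernels have $\ell^2$ norm bounded by a power of $M$. It has \emph{order} $b$ if $B\psi\prec M^{b+c}$ for every $c$ and every admissible $\psi\prec M^c$.
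\end{definition}

\begin{lemma}\label{lem:order}
\begin{enumerate}
\item If $\psi\prec M^c$ is admissible, then $Y^j\psi\prec M^cE^j$ for all real $j\ge0$.
\item Polynomial operators preserve admissibility. In particular, orders add under composition.
\item Let $B$ be a polynomial operator. If $(\chi,B\psi)\prec M^{b+c+c'}$ for all admissible $\psi\prec M^c$ and $\chi\prec M^{c'}$, then $B$ and $B^*$ have order $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use $\|Y^j\psi\|\le\|\psi\|^{1-\theta}\|Y^{j/\theta}\psi\|^\theta$ with $\theta$ small.

For (2), say that $B$ has \emph{weight} $w$ if its kernels of degree $d$ have norm $O(E^{w-d/2})$. Every polynomial operator has some weight. A commutator with $H_{0,\lo}$ multiplies the kernels by $O(M)$. A commutator with $V_\lo$ raises the degree by at most two and multiplies the norms by $O(1)$, by Lemma \ref{lem:wick}. So $\operatorname{ad}_Y$ raises the weight by one.

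Lemma \ref{lem:Y} gives $\|(N+1)^{d/2}Y^i\psi\|\lesssim M^aE^{i+d/2}$. Therefore
\[
\|Y^jB\psi\|\le\sum_{i\le j}\binom ji\|\operatorname{ad}_Y^{\,j-i}(B)Y^i\psi\|\le C_jM^aE^{w+j}.
\]
Moreover $B$ changes $N_\hi$ by a bounded amount.

For (3), we know that $B\psi$ is admissible and that $B\psi\prec M^{c'}$ for some $c'$. Taking $\chi=B\psi$ replaces $c'$ by $(b+c+c')/2$. Iteration gives $B\psi\prec M^{b+c}$. The hypothesis is symmetric in $B$ and $B^*$.
\end{proof}

Let $S=M+\int\phi_{\mathrm s}^4\de x$, and let $N'$ count the quanta with $|q|>M/2$. By Lemma \ref{lem:Y} and the M.~Riesz theorem on Fourier partial sums in $L^4$, we have the form bounds
\[
S\lesssim Y,\qquad N_\md\lesssim Y/r,\qquad N'-N_\hi\lesssim Y/M .
\]
Lemma \ref{lem:order} gives these three operators the orders $1+\eps$, $\delta+\eps$ and $\eps$. They commute with each other and with $N_\hi$. H\"older's inequality then shows that, for admissible $\psi\prec M^c$ and $b_1,b_2,b_3\ge0$,
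\begin{equation}\label{eq:count}
S^{b_1}(N_{\mathrm h}+1)^{b_2}(N'+1)^{b_3}\psi\prec M^{c+b_1(1+\eps)+b_2(\delta+\eps)+b_3\eps}.
\end{equation}

\subsection*{A normal form}
The perturbation $W$ is not of negative order, because of the creation and annihilation of hard pairs. These terms are non-resonant and can be removed.

\begin{prop}\label{prop:normal}
There are polynomial operators $G$ and $Z$ of order $-1/50$ such that $G$ preserves $\Nc_1$ and
\[
(H+M)(1+G)=(1+G)H_\rf+Z\quad\text{on }\Nc_1 .
\]
\end{prop}
\begin{proof}
\emph{Step 1: Expansion in the hard modes.} Put $c_j(x)=\wick{P^{(j)}(\phi_{\mathrm s}(x))}/j!$. Then
\[
W=\sum_{j=1}^4W_j,\quad W_j=\int c_j\big(\wick{\phi_{\mathrm h}^j}-\wick{\phi_\md^j}\big)\de x,\quad V_\lo=\int c_0\de x+V',\quad V'=\sum_{j=1}^4\int c_j\wick{\phi_\md^j}\de x .
\]
In the Schr\"odinger representation of the soft modes, $c_j$ is a trigonometric polynomial of degree at most $(4-j)r$. We can thus apply Lemma \ref{lem:wick} to the hard modes for each fixed value of $\phi_{\mathrm s}$. Bernstein's inequality gives $\|\phi_{\mathrm s}\|_\infty\lesssim r^{1/4}S^{1/4}$, and hence
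\[
\|c_1\|_{L^2}\lesssim r^{1/4}S^{3/4},\qquad\|c_2\|_{L^2}\lesssim S^{1/2},\qquad\|c_3\|_{L^2}+\|c_4\|_{L^2}\lesssim S^{1/4}.
\]

Since $3r<M$, we have $W_1=0$. Each term of $W_3$ and $W_4$ contains a high mode. By Lemma \ref{lem:wick} and \eqref{eq:count}, these two operators have order
\[
-\tfrac12+\tfrac14(1+\eps)+2(\delta+\eps)<-\tfrac1{10}.
\]
In the same way, the term $j=1$ of $V'$ has order $\frac12+\frac34\delta+\frac54\eps$, and its other terms have order $\frac52(\delta+\eps)$. So $V'$ has order $\frac35$.

\emph{Step 2: The quadratic term.} Write $\hat c(Q)=\int c(x)e^{-\im Qx}\de x$. In $W_2$ one momentum is high, and the other differs from it, up to sign, by at most $2r$. Both therefore exceed $M/2$ in modulus. Let $\kappa_{qq'}=(4\pi)^{-1}(\omega_q\omega_{q'})^{-1/2}$ if $\min(|q|,|q'|)>M/2$ and $\max(|q|,|q'|)>M$, and let $\kappa_{qq'}=0$ otherwise. Then $W_2=W^0+W^++(W^+)^*$, where
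\[
W^0=2\sum\kappa_{qq'}\hat c_2(q-q')a_q^*a_{q'},\qquad W^+=\sum\kappa_{qq'}\hat c_2(q+q')a_q^*a_{q'}^* .
\]
By Schur's test, the matrix in $W^0$ has norm at most $CM^{-1}\sum_{|Q|\le2r}|\hat c_2(Q)|\lesssim M^{-1}r^{1/2}S^{1/2}$. Hence $\|W^0\psi\|\lesssim M^{-1}r^{1/2}\|S^{1/2}N'\psi\|$, and $W^0$ has order $-\frac12\delta+\frac32\eps<-\frac1{50}$.

For a function $c(x)$ whose values are operators on the soft factor, define
\[
\Gamma(c)=-\sum\frac{\kappa_{qq'}}{\omega_q+\omega_{q'}}\,\hat c(q+q')a_q^*a_{q'}^*,\qquad G=\Gamma(c_2)-\Gamma(c_2)^* .
\]
We have $\sum_{q+q'=Q}\kappa_{qq'}^2\lesssim M^{-1}$ for every $Q$. The Cauchy--Schwarz inequality and Parseval's identity give
\begin{equation}\label{eq:pair}
|(\chi,\Gamma(c)\psi)|\lesssim M^{-3/2}\|N'\chi\|\Big(\int\|c(x)\psi\|^2\de x\Big)^{1/2}.
\end{equation}
The same bound holds for $W^+$, with $c=c_2$ and with $M^{-1/2}$ in place of $M^{-3/2}$. By Lemma \ref{lem:order}(3), $G$ has order $-1+\frac32\eps$, and $W$ has order $\frac32\eps$.

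\emph{Step 3: The remainder.} By construction $[H_{0,\mathrm h},G]=-W^+-(W^+)^*$. In particular $[H_0,G]$ has square-summable kernels, so $G$ preserves $\Nc_1$. Also, $G$ commutes with $\int c_0$. The asserted identity therefore holds with
\[
Z=W+[H_\rf,G]+WG=W^0+W_3+W_4+[V',G]+WG+[H_{0,\mathrm s},G].
\]
By Steps 1 and 2, all terms but the last have order $-1/50$.

For the last term, note that $\im[H_{0,\mathrm s},\Gamma(c_2)]=\Gamma(\dot c_2)$, where $\dot c_2=\im[H_{0,\mathrm s},c_2]$ is a linear combination of $\phi_{\mathrm s}\pi_{\mathrm s}+\pi_{\mathrm s}\phi_{\mathrm s}$ and $\pi_{\mathrm s}$. We have
\[
\phi_{\mathrm s}(x)^2\lesssim r^{1/2}S^{1/2},\qquad\pi_{\mathrm s}(x)^2\lesssim rH_{0,\mathrm s}+r^2\lesssim rY .
\]
So $\dot c_2(x)$ has order $\frac32-\frac34\delta+\frac34\eps$, uniformly in $x$. By \eqref{eq:pair}, $[H_{0,\mathrm s},G]$ has order $-\frac34\delta+\frac74\eps<-\frac1{50}$.
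\end{proof}

\begin{proof}[Proof of Theorem (B)]
Let $\psi\in\Nc_1$ be a unit vector in the subspace $N\le M^\eps$. It is admissible, because $Y$ raises $N$ by at most four and has norm $O(E)$ on the subspace $N\le M^\eps+4j$.

Put $u_0(t)=e^{-\im tH_\rf}\psi$ and $w_0=0$. Define recursively
\[
w_n=Zu_{n-1}-Gw_{n-1},\qquad(\im\partial_t-H_\rf)u_n=w_n,\qquad u_n(0)=-Gu_{n-1}(0).
\]
By induction, $w_n$ and $u_n$ are $C^1$ with values in $\Nc$, and $u_n$ is continuous with values in $\Nc_1$. By Duhamel's formula and Proposition \ref{prop:normal}, for $|t|\le T$ they are admissible and satisfy $u_n,w_n\prec M^{-n/50}$.

For $\chi_n=(1+G)\sum_{j<n}u_j$ the sums telescope:
\[
(\im\partial_t-H-M)\chi_n=-w_n,\qquad\chi_n(0)=\psi-u_n(0).
\]
Hence $e^{-\im t(H+M)}\psi-\chi_n(t)\prec M^{-n/50}$. On the other hand, $N^j\chi_n\prec E^j$ for all $j$, by Lemmas \ref{lem:Y} and \ref{lem:order}. Since $n$ and $j$ are arbitrary and $E\le M^{3/2}$, we conclude by density that
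\[
\|1_{N>M^2}\,e^{-\im tH}\,1_{N\le M^\eps}\|\le C_pM^{-p}\qquad\text{for all }p .
\]

Now let $\psi^{(n)}$ be the $n$-particle component of a vector $\psi$. The last estimate applies to it for every large $M\ge n^{400}$. Summing over dyadic $M$ gives $\|(N+1)^ke^{-\im tH}\psi^{(n)}\|\lesssim(n+1)^{800k}\|\psi^{(n)}\|$. We sum over $n$ by the Cauchy--Schwarz inequality.
\end{proof}

By interpolation with strong continuity on $\Fock_\T$, the group $e^{-\im tH}$ is also strongly continuous on $\Nc$.

\section{Local estimates on the line}\label{sec:local}

We return to $H=H_\ell$. Fix $R\ge1$, let $\ell\ge6R$, and let $\T$ be the circle obtained from $[-5R,5R]$. Choose real smooth functions $\chi_1,\chi_2$ on $\T$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ on $[-4R,4R]$ and $\chi_1$ has compact support in $(-5R,5R)$. On $\Fock\otimes\Fock_\T$, the fields
\[
\tilde\phi(f)=\phi(\chi_1f)\otimes1+1\otimes\phi(\chi_2f),\qquad\tilde\pi(f)=\pi(\chi_1f)\otimes1+1\otimes\pi(\chi_2f)
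\]
give a regular representation of the canonical commutation relations over $\T$. Let $e_q(x)=(10R)^{-1/2}e^{-\im qx}$, with $q$ in the dual lattice. The annihilation operators of this representation are $b_q=d_q\otimes1+1\otimes d_q'$, where
\[
d_q=2^{-1/2}\big(\omega_q^{1/2}\phi(\chi_1e_q)+\im\omega_q^{-1/2}\pi(\chi_1e_q)\big),
\]
and $d'_q$ is defined in the same way on $\Fock_\T$ with $\chi_2$.

\subsection*{The local particle number}
\begin{prop}\label{prop:number}
This representation is a multiple of the Fock representation. Its number operator $\tilde N$ satisfies: for every $k$ there are $C$ and $k'$ such that $\|\tilde N^k(\psi\otimes\Omega_0)\|\le C\|\psi\|_{k'}$ for all $\psi\in\Dc$ and $\ell\ge6R$.
\end{prop}
\begin{proof}
\emph{Step 1: Pull-through formula.} On $\Nc_1$, which the $d_q$ preserve, we have $[H,d_q]=-\omega_qd_q+B_q$ with
\[
B_q=(2\omega_q)^{-1/2}\big(\phi((\chi_1''-2\im q\chi_1')e_q)-V[\chi_1e_qP']\big).
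\]
For $Q=(q_1,\dots,q_j)$ put $d_Q=d_{q_1}\cdots d_{q_j}$ and $\omega_Q=1+\sum_i\omega_{q_i}$. Commuting $H$ through $d_Q$, and then moving each $B_{q_i}$ to the left, gives
\begin{equation}\label{eq:pull}
(H+\omega_Q)d_Q\psi=d_Q(H+1)\psi+\sum_{\emptyset\ne I\subset\{1,\dots,j\}}B_I\,d_{Q\setminus I}\psi .
\end{equation}
Here $B_I$ is the iterated commutator of $B_{q_i}$, $i=\max I$, with the other $d_{q_l}$, $l\in I$. Each such commutator differentiates once in $\phi$ and contributes a factor $(2\omega_{q_l})^{-1/2}\chi_1e_{q_l}$.

Since $-\im q\chi_1'e_q=(\chi_1'e_q)'-\chi_1''e_q$, Lemma \ref{lem:bounds} gives
\[
\|B_I\chi\|_{-1/2}\lesssim\prod_{i\in I}\omega_{q_i}^{-1/2}\,\|\chi\|_{1/2},
\]
with one exception. If $I$ has two elements, with momenta $q$ and $q'$, then $B_I$ also contains a constant of size $O(\langle q+q'\rangle^{-2})$. Let $w_I=\prod_{i\in I}\omega_{q_i}^{-1/2}$, increased by $\omega_q^{-1/2}\langle q+q'\rangle^{-2}$ in the exceptional case. For every $\eta>0$, the sum of $w_I^2\prod_{i\in I}\omega_{q_i}^{-\eta}$ over the momenta in $I$ is finite.

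\emph{Step 2: Summation.} Put $x_Q(\psi)=\|(H+\omega_Q)^{1/2}d_Q\psi\|$. Applying $(H+\omega_Q)^{-1/2}$ to \eqref{eq:pull} gives
\[
x_Q(\psi)\le\|(H+\omega_Q)^{-1/2}d_Q(H+1)\psi\|+C\sum_Iw_I\,x_{Q\setminus I}(\psi).
\]
The first term on the right is at most $\omega_Q^{-1}x_Q((H+1)\psi)$. By Lemma \ref{lem:bounds}, it is also at most $C\omega_{q_1}^{1/2}x_{Q\setminus\{1\}}((H+1)\psi)$. We use the first bound, repeat the inequality for $(H+1)\psi$, and then use the second bound. The result is
\[
x_Q(\psi)\lesssim\sum_Iw_I\sum_{i=0}^2x_{Q\setminus I}\big((H+1)^i\psi\big).
\]
By induction on $j$, we get $\sum_Qx_Q(\psi)^2\prod_i\omega_{q_i}^{-\eta}\lesssim\|\psi\|_{2j+1}^2$ for every $\eta>0$. We take $\eta=1/j$ and use $\omega_Q\ge\prod_i\omega_{q_i}^{1/j}$ to obtain
\[
\sum_Q\|d_Q\psi\|^2\lesssim\|\psi\|^2_{2j+1}.
\]

\emph{Step 3: The second factor.} We have $d'_q=\sum_p(U^+_{qp}a_p+U^-_{qp}a_p^*)$, where $U^\pm_{qp}$ is a constant times
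\[
\hat\chi_2(q\mp p)\big((\omega_q/\omega_p)^{1/2}\pm(\omega_p/\omega_q)^{1/2}\big).
\]
Thus $U^+$ is bounded and $U^-$ is Hilbert--Schmidt. It follows that $\sum_Q\|d_Q'\chi\|^2<\infty$ for finite-particle vectors $\chi$.

Together with Step 2, this shows that the form $\sum_q\|b_q\cdot\|^2$ is densely defined. A regular representation with this property is a multiple of the Fock representation \cite[Theorem 5.2.14]{BR}. Finally, $\sum_Q\|b_Q\Psi\|^2$ is the $j$-th factorial moment of $\tilde N$ in the vector $\Psi$, and $b_Q(\psi\otimes\Omega_0)=\sum_Id_I\psi\otimes d'_{Q\setminus I}\Omega_0$. This gives the estimate.
\end{proof}

\subsection*{Products at sharp times}
By Proposition \ref{prop:number}, every operator of the circle theory acts on $\Fock\otimes\Fock_\T$. We mark it with a tilde. For test functions supported in $(-4R,4R)$ we have $\tilde\phi=\phi\otimes1$ and $\tilde\pi=\pi\otimes1$.

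For real $h$, the operator $V[h]$ is the strong resolvent limit of Wick polynomials in mollified fields, both on the line and on the circle. The two vacuum covariances differ by a smooth function near the diagonal. Hence, for $h$ supported in $(-4R,4R)$,
\[
V[h]\otimes1=\tilde V[h^\sharp],
\]
where $h\mapsto h^\sharp$ is Wick reordering by a constant. It preserves the degree and the leading coefficient. Let $\tilde H$ be the circle Hamiltonian with polynomial $P^\sharp$.

\begin{lemma}\label{lem:dyn}
For real $h$ supported in $[-R,R]$ and $|t|\le R$, we have
\[
e^{\im tH}V[h]e^{-\im tH}\otimes1=e^{\im t\tilde H}\tilde V[h^\sharp]e^{-\im t\tilde H}
\]
as self-adjoint operators.
\end{lemma}
\begin{proof}
This is the usual argument for finite propagation speed \cite{GJ1,Seg}. Let $\mathfrak A(I)$ be the von Neumann algebra generated by the Weyl operators of an open interval $I\subset(-4R,4R)$. It is the same for both sets of fields, and it contains $e^{\im sV[h]}\otimes1$ if $h$ is supported in $I$.

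By (F1), the Trotter formula with $n$ steps applies to $H$ and to $\tilde H$. A free step enlarges $I$ by $|t|/n$, and the two free evolutions agree on $\mathfrak A(I)$. In an interaction step, we may replace the interaction by $V[\chi P]\otimes1=\tilde V[\chi P^\sharp]$, where $\chi=1$ near $\bar I$, because the rest commutes with $\mathfrak A(I)$. For a suitable $\chi$ this enlarges $I$ by at most $R/n$.

Starting from an interval slightly larger than $[-R,R]$, all intervals remain inside $(-4R,4R)$. The two Trotter approximations to the evolution of $e^{\im sV[h]}\otimes1$ therefore coincide, and so do their limits.
\end{proof}

Define the time-ordered products
\[
T(h_1,\dots,h_n)=\sum_{\varsigma\in S_n}\int_{t_1>\dots>t_n}A_{t_1}[h_{\varsigma(1)}]\cdots A_{t_n}[h_{\varsigma(n)}]\de t_1\cdots\de t_n ,
\]
so that $T(h)=A(h)$. Let $J_\pm=\frac12(\pi\pm\partial_x\phi)$.

\begin{corollary}\label{cor:products}
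Let $h_1,\dots,h_n$ be test polynomials supported in $[-R,R]^2$, and let $\psi\in\Dc$. Then $A_{t_1}[h_1]\cdots A_{t_n}[h_n]\psi$ is defined and continuous in $(t_1,\dots,t_n)$, and
\begin{equation}\label{eq:products}
\|A_{t_1}[h_1]\cdots A_{t_n}[h_n]\psi\|\le C\prod_j\|h_j\|_\infty\,\|\psi\|_k .
\end{equation}
Here $C$ and $k$ depend on $R$, $n$ and the degrees, but not on $\ell\ge6R$. Time-ordered products preserve $\Dc$, with bounds independent of large $\ell$. Moreover $\|J_\pm(f)\psi\|\le C\|f\|_{H^1}\|\psi\|_k$ for $f$ supported in $[-R,R]$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:dyn}, Theorem (B) and Lemma \ref{lem:wick}, the operators $A_t[h]\otimes1$ act continuously on $\bigcap_k\operatorname{dom}\tilde N^k$. They depend strongly continuously on $t$, and their bounds are proportional to $\|h\|_\infty$. By Proposition \ref{prop:number} this space contains $\psi\otimes\Omega_0$, which gives \eqref{eq:products}. The bound on $J_\pm(f)$ follows in the same way.

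Conjugation by $e^{\im sH}$ translates the arguments of a time-ordered product $T$ in time. By \eqref{eq:products}, with a larger $R$, the vector $e^{\im sH}T\psi$ is then smooth in $s$, with uniformly bounded derivatives at $s=0$. Hence $T\psi\in\Dc$, with the stated bounds.
\end{proof}

The proof also shows that integrals of such products may be composed by integrating the product of the integrands.

\subsection*{The local energy}
Let $X=\alpha\partial_t+\beta\partial_x$ be as in \eqref{eq:X}, so that $\alpha-\beta=\rho_-(u)^2$ and $\alpha+\beta=\rho_+(v)^2$. Put
\[
K(t)=\int\big(\rho_-(t-x)^2\wick{J_-(x)^2}+\rho_+(t+x)^2\wick{J_+(x)^2}\big)\de x .
\]
By Lemma \ref{lem:comm}, this operator maps $\Nc_1$ continuously to $\Nc$. Fix $\theta\in C_c^\infty(\R)$ with $\theta\ge0$ and $\int\theta=1$, and define
\[
\KK_0=\int\theta(t)e^{\im tH}K(t)e^{-\im tH}\de t .
\]
From now on $\ell$ is taken large compared with all supports that occur. We write $P_m=P+\frac12m^2\xi^2$.

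\begin{prop}\label{prop:energy}
We have $\KK_0\ge-C_0$ on $\Dc$. For each $k$ there are $C$ and $k'$ with $\|\KK_0\psi\|_k\le C\|\psi\|_{k'}$. All constants are independent of large $\ell$.
\end{prop}
\begin{proof}
By reflection it suffices to treat $J=J_-$. For real $\rho\in C_c^\infty(\R)$ let $J_q[\rho]=J(\rho e^{-\im qx})$. Parseval's identity gives
\begin{equation}\label{eq:squares}
\int\rho^2\wick{J^2}\de x=\frac1\pi\int_0^\infty\big(J_q[\rho]^*J_q[\rho]-\|J_q[\rho]\Omega_0\|^2\big)\de q
\end{equation}
as forms on $\Nc_1$. By \eqref{eq:mu}, $\|J_q[\rho]\Omega_0\|^2=O(\langle q\rangle^{-3})$ for $q>0$. This proves the lower bound.

Computing $[H,J_q[\rho]]$, we find
\[
(H+q)J_q[\rho]\psi=J_q[\rho]H\psi-\im J_q[\rho']\psi+\tfrac\im2V[\rho e^{-\im qx}P_m']\psi .
\]
By Corollary \ref{cor:products}, the last term is $O(\|\psi\|_k)$, and $\|J_q[\rho]\psi\|\lesssim\langle q\rangle\|\psi\|_k$. Two applications of the identity improve this to $\|J_q[\rho]\psi\|\lesssim\langle q\rangle^{-1}\|\psi\|_{k+2}$ for $q>0$.

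Every real test function is a difference of two squares of test functions. So \eqref{eq:squares} gives $|(\chi,\partial_t^jK(t)\psi)|\le C_j\|\chi\|_{k+2}\|\psi\|_{k+2}$ on the support of $\theta$, with $k$ independent of $j$. A commutator of $\KK_0$ with $H$ differentiates $\theta K$ in $t$. Hence $|(H^n\chi,\KK_0\psi)|\lesssim\|\chi\|_{k+2}\|\psi\|_{k+2+n}$ for all $n$, which proves the second claim.
\end{proof}

\section{The Ward identity}\label{sec:ward}

Let $\gamma$ be the smooth function of Lemma \ref{lem:comm}. For a test polynomial $h$ put
\[
\Lc h=\partial_t(\alpha h)+\partial_x(\beta h)-\gamma\,\partial_\xi^2h ,
\]
and define
\[
\nu=(\partial_t\alpha+\partial_x\beta)P_m-\gamma P'',\qquad L(t)=e^{\im tH}\big(K(t)+V[\alpha(t,\cdot)P_m]\big)e^{-\im tH}.
\]
Thus $L(t)$ is the energy associated with $X$ at time $t$. The polynomials $\alpha P_m$ and $\nu$ are supported in $\operatorname{supp}X$, which is compact in $x$ for bounded $t$. They do not depend on $\ell$.

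\begin{lemma}\label{lem:conserv}
For bounded $t$ and large $\ell$, we have, as forms on $\Dc$,
\[
\frac{\mathrm d}{\mathrm dt}L(t)=A_t[\nu],\qquad[L(t),A_t[h]]=\im A_t[\Lc h]-\im\frac{\mathrm d}{\mathrm dt}A_t[\alpha h].
\]
\end{lemma}
\begin{proof}
By (F2) we may use Lemma \ref{lem:comm}. The operators $V[\cdot]$ commute with each other, so $[H_0,V[\cdot]]=[H,V[\cdot]]$. The second identity is then a restatement of \eqref{eq:comm1}.

For the first, apply \eqref{eq:comm1} to $1_{[-\ell,\ell]}P$, which equals $P$ near the support of $X$, and use \eqref{eq:comm2}. In
\[
\partial_tK+\im[H_0,K]-\im\big[K,V[1_{[-\ell,\ell]}P]\big]+\im\big[H_0,V[\alpha P_m]\big]+V[\partial_t\alpha\,P_m]
\]
the commutators of $H_0$ with the operators $V[\cdot]$ cancel, and what remains is $V[\nu]$.
\end{proof}

The averaged energy
\[
\KK=\int\theta(t)L(t)\de t=\KK_0+A(\theta\alpha P_m)
\]
preserves $\Dc$. Put $\Theta(s)=\int_s^\infty\theta$.

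\begin{prop}\label{prop:ward}
Let $T=T(h_1,\dots,h_n)$. Let $\vartheta\in C_c^\infty(\R)$ equal one on an interval containing $\operatorname{supp}\theta$ and the time supports of all $h_j$. Then, on $\Dc$,
\[
[\KK,T]=\im\sum_jT(h_1,\dots,\Lc h_j,\dots,h_n)+T(\vartheta\nu,h_1,\dots,h_n)-A(\vartheta\nu)T+[A(\Theta\vartheta\nu),T].
\]
\end{prop}
\begin{proof}
\emph{Step 1: One field.} Write $B_s=A_s[\vartheta\nu]$. For $t$ in the interval of the statement, Lemma \ref{lem:conserv} gives
\[
\KK=L(t)+\int(\Theta(s)-1_{s<t})B_s\de s
\]
on $\Dc$. We insert this in the commutator with $A_t[h]$ and integrate over $t$. The total derivative drops out, and
\[
[\KK,A(h)]=\im A(\Lc h)+\iint(\Theta(s)-1_{s<t})\,[B_s,A_t[h]]\de s\de t .
\]

\emph{Step 2: Smooth weights.} For a smooth function $F$ on $\R^n$, let
\[
T_F=\int F(t_1,\dots,t_n)A_{t_1}[h_1]\cdots A_{t_n}[h_n]\de t_1\cdots\de t_n .
\]
We claim that $[\KK,T_F]$ is the sum over $j$ of the integrals obtained by replacing $F\,A_{t_j}[h_j]$ with
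\begin{equation}\label{eq:three}
\im F\,A_{t_j}[\Lc h_j]+\im\,\partial_jF\,A_{t_j}[\alpha h_j]+F\int(\Theta(s)-1_{s<t_j})\,[B_s,A_{t_j}[h_j]]\de s .
\end{equation}
If $F$ is a product of functions of one variable, this follows from Step 1 and the Leibniz rule. By \eqref{eq:products}, both sides are continuous in $F\in C^1$ as forms on $\Dc$. The claim follows by density.

\emph{Step 3: Time ordering.} Let $F$ run through mollifications of the indicator function of $\{t_1>\dots>t_n\}$, and sum over the permutations of the $h_j$. The first term of \eqref{eq:three} gives $\im\sum_jT(\dots,\Lc h_j,\dots)$.

In the second term, $\partial_jF$ converges weakly to a measure carried by the faces of the region, and the remaining integrand is continuous by Corollary \ref{cor:products}. On the face $t_j=t_{j+1}=t$, two neighbouring arguments $h$ and $h'$ contribute the factor
\[
A_t[\alpha h]A_t[h']-A_t[h]A_t[\alpha h'].
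\]
The permutation which exchanges $h$ and $h'$ contributes the negative of this, since operators at equal times commute. So the second term vanishes in the limit.

In the third term, $\Theta(s)$ gives $[A(\Theta\vartheta\nu),T]$. For the rest, fix $s$ with $t_1>\dots>t_i>s>t_{i+1}>\dots>t_n$, and abbreviate the factors by $A_1,\dots,A_n$. The sum over $j\le i$ equals
\[
-[B_s,A_1\cdots A_i]A_{i+1}\cdots A_n=A_1\cdots A_iB_sA_{i+1}\cdots A_n-B_sA_1\cdots A_n .
\]
Its integral is $T(\vartheta\nu,h_1,\dots,h_n)-A(\vartheta\nu)T$.
\end{proof}

\section{Wave-front sets}\label{sec:wf}

We first prove positivity of energy for the Hilbert-space-valued correlation functions. Let $z_1,\dots,z_n\in\R^2$, and let $X$ as in \eqref{eq:X} be timelike at these points. On a neighbourhood $O_j$ of $z_j$, choose coordinates $y_j=(y_j^1,y_j^2)$ in which $X=\partial/\partial y_j^1$. For $\eta=(\eta_1,\dots,\eta_n)\in(\R^2)^n$, let $\kappa(\eta)$ be the sum of the first components of the $\eta_j$. At the points $z_j$ this is $\sum_jk_j(X)$, where $k_j=\eta_j\cdot\mathrm dy_j$.

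\begin{theorem}\label{thm:positive}
Let $h_j$ be test polynomials supported in $O_j$. For every $p$ there are $C_p$ and $\ell_p$ such that
\[
\big\|A(e^{-\im\eta_1\cdot y_1}h_1)\cdots A(e^{-\im\eta_n\cdot y_n}h_n)\Omega_\ell\big\|\le C_p\langle\kappa(\eta)\rangle^{-p}
\]
whenever $\kappa(\eta)\le0$ and $\ell\ge\ell_p$.
\end{theorem}
\begin{proof}
Let $\mathcal A$ be the linear span of the families
\[
\Psi(\eta,\ell)=T_1\cdots T_r\,\KK^i\Omega_\ell ,
\]
where $T_1,\dots,T_r$ are time-ordered products with the following arguments. For each $j$, exactly one argument has the form $e^{-\im\eta_j\cdot y_j}h$, with $h$ a fixed test polynomial supported in $O_j$. All other arguments are fixed test polynomials.

By Proposition \ref{prop:energy} and Corollary \ref{cor:products}, the vectors $\KK^i\Omega_\ell$ are bounded in $\Dc$ uniformly in large $\ell$. The estimate \eqref{eq:products} involves no derivatives of the test functions. Hence every element of $\mathcal A$ is bounded in norm, uniformly in $\eta$ and in large $\ell$.

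By the choice of coordinates,
\[
\im\Lc(e^{-\im\eta_j\cdot y_j}h)=\eta_j^1\,e^{-\im\eta_j\cdot y_j}h+e^{-\im\eta_j\cdot y_j}\,\im\Lc h ,
\]
where $\eta_j^1$ is the first component. Commuting $\KK$ to the right with Proposition \ref{prop:ward}, we see that $(\KK-\kappa)\Psi\in\mathcal A$ for every $\Psi\in\mathcal A$. Since $A(\theta\alpha P_m)$ maps $\mathcal A$ to itself, also $(\KK_0-\kappa)\Psi\in\mathcal A$.

Now $\KK_0\ge-C_0$ on $\Dc$. For $\kappa\le-2C_0-1$ this gives $\|\Psi\|\le2|\kappa|^{-1}\|(\KK_0-\kappa)\Psi\|$. Iterating,
\[
\|\Psi\|\le2^p|\kappa|^{-p}\|(\KK_0-\kappa)^p\Psi\|\le C_p|\kappa|^{-p}.
\]
The vector in the statement belongs to $\mathcal A$.
\end{proof}

\begin{proof}[Proof of Theorem (A)]
\emph{Step 1: Tail sums.} Let $(z_1,k_1;\dots;z_n,k_n)\in\WF(\Wc_n)$, and let $X$ be as above. Suppose that $\sum_{j\ge i}k_j(X)<0$ for some $i$. Take $f_j\in C_c^\infty(O_j)$ equal to one near $z_j$, and put $A_j=A(e^{-\im\eta_j\cdot y_j}f_j\xi^{d_j})$. The localised Fourier transform of the distribution \eqref{eq:W} is
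\[
\big(A_{i-1}^*\cdots A_1^*\Omega_\ell,\ A_i\cdots A_n\Omega_\ell\big).
\]
The first vector is bounded by \eqref{eq:products}. On a conic neighbourhood of the given covector we have $\sum_{j\ge i}\eta_j^1\le-c|\eta|$ with $c>0$. By Theorem \ref{thm:positive}, the second vector is $O(|\eta|^{-p})$ there, for every $p$.

These bounds are uniform in large $\ell$, so they hold for $\Wc_n$. This contradicts the choice of the covector. Hence $\sum_{j\ge i}k_j(X)\ge0$ for all $i$.

If $\sum_jk_j(X)>0$, we apply Theorem \ref{thm:positive} to $A_n^*\cdots A_1^*\Omega_\ell$, in which the frequencies are $-\eta_j$, and obtain the same contradiction. So the full sum vanishes.

\emph{Step 2: Single light rays.} We have
\[
k_j(X)=\rho_-(u(z_j))^2\sigma_j+\rho_+(v(z_j))^2\tau_j .
\]
The values of $\rho_-$ at the distinct numbers $u(z_j)$, and of $\rho_+$ at the distinct numbers $v(z_j)$, can be any positive reals. Keeping one of them equal to $1$ and letting the others tend to $0$ gives \eqref{eq:main}, with equality for $i=1$.

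\emph{Step 3: The graph.} Let $j_1<\dots<j_r$ be the indices of the points on a line $u=c$. For $1\le l<r$, join $z_{j_l}$ to $z_{j_{l+1}}$ along this line, by a constant curve if the points coincide. Let this edge carry the constant covector
\[
\Big(\sum_{l'>l}\sigma_{j_{l'}}\Big)\de u ,
\]
and omit the edge if the covector is zero. By \eqref{eq:main} the covector is future-directed. At $z_{j_l}$, the incoming covector minus the outgoing one is $\sigma_{j_l}\de u$. For $l=1$ this uses the case of equality.

We do the same on every line $u=c$ and on every line $v=c$. The result is a light-like immersion of a graph which produces $(k_1,\dots,k_n)$, as required in \cite[Definition 4.1]{BFK}. If no two points lie on a common light ray, the case of equality forces all $k_j$ to vanish, so $\Wc_n$ is smooth there.
\end{proof}

\begin{corollary}\label{cor:final}
The weakly coupled model is a Wightman theory with non-trivial scattering matrix which satisfies the microlocal spectrum condition with light-like immersions. The singular support of its two-point function is exactly the light cone. If $\varrho$ is its K\"all\'en--Lehmann measure, the distribution
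\[
t\mapsto\int\frac{\sin\mu t}{\mu}\de\varrho(\mu)
\]
is smooth for $t\ne0$.
\end{corollary}
\begin{proof}
The first statement combines Theorem (A) with the results quoted after Definition \ref{def:vac}.

At spacelike distance $d$, the truncated two-point function equals $(2\pi)^{-1}\int K_0(\mu d)\de\varrho(\mu)$, where $K_0$ is the modified Bessel function. This tends to infinity as $d\to0$. So the whole cone is singular, and by Theorem (A) nothing else is.

Up to a constant factor, the last distribution is $\int\big(\Omega,[\phi(t,x),\phi(0,0)]\Omega\big)\de x$, where the integrand vanishes for $|x|>|t|$. For $t\ne0$, Theorem (A) shows that the wave-front set of the integrand consists of null covectors. None of these is a multiple of $\mathrm dt$, so the integral is smooth by \cite[Theorem 8.2.12]{Hor}.
\end{proof}

Free fields and their Wick polynomials have trivial scattering, so Corollary \ref{cor:final} provides the announced counterexample. Its last assertion is a property of the dynamics and not of the axioms. The generalised free field with $\varrho=\sum_{n\ge1}\delta_n$ satisfies the Wightman axioms, but its sine transform jumps at $t=2\pi$.

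\appendix
\section{Wick polynomials}

A Wick monomial of degree $d$ is a normally ordered product of $d$ creation and annihilation operators, integrated against a kernel. The following lemma is standard \cite{GJ1,Ros} and holds both on the line and on a circle.

\begin{lemma}\label{lem:wick}
\begin{enumerate}
\item If $B$ is a Wick monomial of degree $d$ with kernel $b$, then
\[
\|(N+1)^kB\psi\|\le C_{k,d}\|b\|_{L^2}\|(N+1)^{k+d/2}\psi\| .
\]
\item The commutator of monomials of degrees $d$ and $d'$ is a finite sum of monomials of degree at most $d+d'-2$. The norms of their kernels are bounded by a constant times the product of the two norms.
\item For $j\ge1$, the kernels of $\wick{\phi^j}(h)$ have norm at most $C_j\|h\|_{L^2}$. If one momentum is restricted to $|q|>M$, their norm is at most $C_{j,\eta}M^{-1/2+\eta}\|h\|_{L^2}$ for every $\eta>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
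Parts (1) and (2) follow from the Cauchy--Schwarz inequality and Wick's theorem. In (3), the squared kernel is a multiple of $|\hat h(\sum\pm q_i)|^2\prod\omega_{q_i}^{-1}$. It thus suffices to bound the $j$-fold convolution of $\omega^{-1}$ in $L^\infty$. By Young's inequality, all convolution powers of $\omega^{-1}$ lie in $L^p$ for every $p>1$. We conclude with H\"older's inequality and the bound $\|1_{|q|>M}\,\omega^{-1}\|_{L^{p'}}\lesssim M^{-1/p}$, for $p$ close to $1$.
\end{proof}

On the line, the currents are
\begin{equation}\label{eq:mu}
J_\mp(x)=-\im\int\mu(\pm q)\big(a_qe^{\im qx}-a_q^*e^{-\im qx}\big)\de q,\qquad\mu(q)=\frac{\omega_q+q}{2(4\pi\omega_q)^{1/2}} .
\end{equation}
Here $\mu(q)=O(q^{1/2})$ as $q\to+\infty$, and $\mu(q)=O(|q|^{-3/2})$ as $q\to-\infty$.

\begin{lemma}\label{lem:comm}
The operator $K=K(t)$ maps $\Nc_1$ continuously to $\Nc$ and depends smoothly on $t$. There is a smooth function $\gamma(t,x)$, supported in $\operatorname{supp}X$, such that as forms on $\Nc_1$
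\begin{align}
\im[K,V[h]]&=\im[H_0,V[\alpha h]]-V[\partial_x(\beta h)]+V[\gamma\,\partial_\xi^2h],\label{eq:comm1}\\
\partial_tK+\im[H_0,K]&=-\tfrac12m^2\big(\im[H_0,V[\alpha\xi^2]]-V[\partial_x\beta\,\xi^2]\big).\label{eq:comm2}
\end{align}
Here the coefficients of $h$ are compactly supported, in $L^2$, and smooth near $\operatorname{supp}X(t,\cdot)$.
\end{lemma}
\begin{proof}
By \eqref{eq:mu}, the kernels of the terms $a^*a^*$ and $aa$ in $K$ are $O(\langle q\rangle^{-1}\langle q+q'\rangle^{-p})$ for every $p$. They are therefore square integrable. The term $a^*a$ is $\mathrm d\Gamma(b)$, with $b\,\omega^{-1}$ bounded. The same holds for all $t$-derivatives, which proves the first statement.

By continuity it suffices to check the identities on finite-particle vectors with Schwartz wave functions, and for smooth $h$. We have $K=\int\big(\frac\alpha2\wick{\pi^2+(\partial_x\phi)^2}+\beta\wick{\pi\,\partial_x\phi}\big)\de x$, and hence $\im[K,\phi]=\alpha\pi+\beta\partial_x\phi$. Wick's theorem gives
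\[
\im[K,\wick{\phi^j}]=j\wick{\phi^{j-1}(\alpha\pi+\beta\partial_x\phi)}+j(j-1)\gamma\wick{\phi^{j-2}},\qquad2\gamma=\im\big(\Omega_0,[K,\wick{\phi(x)^2}]\Omega_0\big).
\]
Since $\im[H_0,\wick{\phi^j}]=j\wick{\phi^{j-1}\pi}$, this is \eqref{eq:comm1}.

The momentum integral defining $\gamma$ has integrand $O(\langle q\rangle^{-2}\langle q+q'\rangle^{-p})$, and so have its derivatives in $t$ and $x$. Thus $\gamma$ is smooth. It vanishes outside $\operatorname{supp}X$, because $J_\pm(y)$ and $\phi(x)$ commute for $x\ne y$.

Finally, $\im[H_0,J_\pm]=\pm\partial_xJ_\pm-\frac12m^2\phi$. After an integration by parts, the terms containing $\partial_xJ_\pm$ cancel $\partial_tK$. What remains is $-m^2\int\wick{\phi(\alpha\pi+\beta\partial_x\phi)}\de x$, which is \eqref{eq:comm2}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bou} J.~Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Int. Math. Res. Not. (1998), 253--283.
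\bibitem{BR} O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.
\bibitem{BFK} R.~Brunetti, K.~Fredenhagen and M.~K\"ohler, \emph{The microlocal spectrum condition and Wick polynomials of free fields on curved spacetimes}, Comm. Math. Phys. 180 (1996), 633--652.
\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, \emph{Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation}, Math. Res. Lett. 9 (2002), 659--682.
\bibitem{CS} A.~P.~Contini and A.~Strohmaier, \emph{Hadamard states for spacetimes with timelike boundaries}, arXiv:2609.13358.
\bibitem{DG} J.~Derezi\'nski and C.~G\'erard, \emph{Spectral and scattering theory of spatially cut-off $P(\phi)_2$ Hamiltonians}, Comm. Math. Phys. 213 (2000), 39--125.
\bibitem{EEF} J.-P.~Eckmann, H.~Epstein and J.~Fr\"ohlich, \emph{Asymptotic perturbation expansion for the $S$-matrix and the definition of time ordered functions in relativistic quantum field models}, Ann. Inst. H. Poincar\'e A 25 (1976), 1--34.
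\bibitem{FE} C.~J.~Fewster and S.~P.~Eveson, \emph{Bounds on negative energy densities in flat spacetime}, Phys. Rev. D 58 (1998), 084010.
\bibitem{GJ1} J.~Glimm and A.~Jaffe, \emph{A $\lambda\phi^4$ quantum field theory without cutoffs. I}, Phys. Rev. 176 (1968), 1945--1951.
\bibitem{GJ2} J.~Glimm and A.~Jaffe, \emph{The $\lambda(\phi^4)_2$ quantum field theory without cutoffs. II}, Ann. of Math. 91 (1970), 362--401.
\bibitem{GJ3} J.~Glimm and A.~Jaffe, \emph{The $\lambda(\phi^4)_2$ quantum field theory without cutoffs. III}, Acta Math. 125 (1970), 203--267.
\bibitem{GJ4} J.~Glimm and A.~Jaffe, \emph{The $\lambda\phi^4_2$ quantum field theory without cutoffs. IV}, J. Math. Phys. 13 (1972), 1568--1584.
\bibitem{GJS} J.~Glimm, A.~Jaffe and T.~Spencer, \emph{The Wightman axioms and particle structure in the $P(\phi)_2$ quantum field model}, Ann. of Math. 100 (1974), 585--632.
\bibitem{GRS} F.~Guerra, L.~Rosen and B.~Simon, \emph{Nelson's symmetry and the infinite volume behavior of the vacuum in $P(\phi)_2$}, Comm. Math. Phys. 27 (1972), 10--22.
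\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{OS} K.~Osterwalder and R.~S\'en\'eor, \emph{The scattering matrix is non-trivial for weakly coupled $P(\phi)_2$ models}, Helv. Phys. Acta 49 (1976), 525--535.
\bibitem{Rad} M.~J.~Radzikowski, \emph{Micro-local approach to the Hadamard condition in quantum field theory on curved space-time}, Comm. Math. Phys. 179 (1996), 529--553.
\bibitem{RR} J.~Rauch and M.~Reed, \emph{Propagation of singularities for semilinear hyperbolic equations in one space variable}, Ann. of Math. 111 (1980), 531--552.
\bibitem{Ros} L.~Rosen, \emph{The $(\phi^{2n})_2$ quantum field theory: higher order estimates}, Comm. Pure Appl. Math. 24 (1971), 417--457.
\bibitem{San} K.~Sanders, \emph{Equivalence of the (generalised) Hadamard and microlocal spectrum condition for (generalised) free fields in curved spacetime}, Comm. Math. Phys. 295 (2010), 485--501.
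\bibitem{Seg} I.~Segal, \emph{Notes toward the construction of nonlinear relativistic quantum fields. I}, Proc. Nat. Acad. Sci. USA 57 (1967), 1178--1183.
\bibitem{Sha} J.~Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. 38 (1985), 685--696.
\bibitem{Sim} B.~Simon, \emph{The $P(\phi)_2$ Euclidean (Quantum) Field Theory}, Princeton University Press, 1974.
\bibitem{SVW} A.~Strohmaier, R.~Verch and M.~Wollenberg, \emph{Microlocal analysis of quantum fields on curved space-times: analytic wave front sets and Reeh--Schlieder theorems}, J. Math. Phys. 43 (2002), 5514--5530.
\end{thebibliography}

\end{document}
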